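\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Nm}{\mathrm N}
\newcommand{\dimH}{\dim_{\mathrm H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Elekes--R\'onyai counterexamples beyond the square-root threshold]{Elekes--R\'onyai counterexamples of every size, over prime fields, and for Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f(x,y)=(x-y)^2+x+y$. For every large $n$ and every prime $p\geq n$, we find $n$-element sets $A$, both in $\mathbb R$ and in $\mathbb F_p$, with $\lvert f(A,A)\rvert\leq n^{2-1/30}$. The real sets are small perturbations of an arithmetic progression, and for infinitely many $n$ they achieve the exponent $2-1/29$. We deduce that for each $0<s<1$ there is a compact set $E\subset\mathbb R$ of Hausdorff dimension $s$ with $\dimH f(E,E)\leq(2-1/29)s$. In particular, a nonspecial polynomial can have a null image on a set of dimension greater than $1/2$, and can take only $o(p)$ values on a subset of $\mathbb F_p$ of size $p^{0.508}$.
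\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A polynomial in two variables is called \emph{special} if it can be written as
\[
h(u(x)+v(y))\quad\text{or}\quad h(u(x)v(y))
\]
with univariate polynomials $h,u,v$. By the theorem of Elekes and R\'onyai \cite{ER00}, a nonspecial real polynomial takes a superlinear number of values on any $n\times n$ Cartesian product. Raz--Sharir--Solymosi \cite{RSS16} proved the lower bound $\Omega(n^{4/3})$, and Solymosi--Zahl \cite{SZ24} raised it to $\Omega(n^{3/2})$. The following prediction goes back to Elekes; its history is described in \cite{deZ18}.

\begin{conj}[Near-quadratic expansion]\label{conj:nq}
If $f\in\mathbb R[x,y]$ is nonspecial and $\epsilon>0$, then $\lvert f(A,A)\rvert\gg_{f,\epsilon}\lvert A\rvert^{2-\epsilon}$ for all finite $A\subset\mathbb R$.
\end{conj}

Pohoata \cite{Poh26} and, independently, Liu \cite{Liu26} showed that Conjecture~\ref{conj:nq} is false. They obtained $\lvert f(A,A)\rvert\leq\lvert A\rvert^{2-c}$, with an unspecified $c>0$, along a sequence of finite real sets. Liu's polynomial is $(x-y)^2+Mx$ for a large integer $M$. Pohoata's is
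\begin{equation}\label{eq:f}
f(x,y)=(x-y)^2+x+y,
\end{equation}
and the two differ by affine changes of $x$, of $y$, and of the value. From now on $f$ denotes \eqref{eq:f}.

Polynomial expansion is also studied over prime fields \cite{BT12,Tao15}, \cite[Section~4.3]{deZ18} and for Hausdorff dimension \cite{RZ24,Pha26}. The natural analogues of Conjecture~\ref{conj:nq} in these settings are
\begin{equation}\label{eq:analogues}
\lvert f(A,A)\rvert\gg_\epsilon\min\{\lvert A\rvert^2,p\}^{1-\epsilon}
\qquad\text{and}\qquad
\dimH f(E,E)\geq\min\{2\dimH E,1\}
\end{equation}
for $A\subset\mathbb F_p$ and compact $E\subset\mathbb R$. They predict that the image is essentially full beyond the square-root thresholds $\lvert A\rvert=p^{1/2}$ and $\dimH E=1/2$. The theorems of Pohoata and Liu do not decide what happens at these thresholds. General transference from $\mathbb R$ to $\mathbb F_p$ produces only sets that are very small compared with $p$, and a statement about dimension requires control of the position of the points on the line.

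We strengthen the counterexample in three ways. It exists for every large cardinality with an explicit exponent, it can be taken close to an arithmetic progression, and it exists in every prime field over the whole range of sizes.

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that the following hold for every integer $n\geq n_0$.
\begin{enumerate}
\item There is a set $A=\{a_1,\ldots,a_n\}\subset[0,1]$ with
\begin{equation}\label{eq:spread}
\lvert a_i-i/n\rvert\leq n^{-9/10},\qquad \lvert a_i-a_j\rvert\geq n^{-11/10}\quad(i\neq j),
\end{equation}
and
\begin{equation}\label{eq:main-bound}
\lvert f(A,A)\rvert\leq n^{2-1/30}.
\end{equation}
\item For every prime $p\geq n$, there is a set $A\subset\mathbb F_p$ with $\lvert A\rvert=n$ satisfying \eqref{eq:main-bound}.
\end{enumerate}
Moreover, for infinitely many $n$, part \textup{(1)} holds with $\lvert f(A,A)\rvert\leq n^{2-1/29}$.
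\end{thm}

Property \eqref{eq:spread} lets us pass to compact sets with no loss in the exponent.

\begin{thm}\label{thm:dimension}
For every $0<s<1$, there is a compact set $E\subset[0,1]$ such that
\[
\dimH E=s\qquad\text{and}\qquad\dimH f(E,E)\leq\Bigl(2-\frac1{29}\Bigr)s.
\]
\end{thm}

Thus both statements in \eqref{eq:analogues} are false, at every polynomial size or dimension up to the square-root threshold and also somewhat beyond it. For each fixed $0<s<30/59$ and all large $p$, there are sets of size at least $p^s$ in $\mathbb F_p$ on which $f$ takes at most $p^{1-c(s)}$ values, where $c(s)>0$. For each $0<s<29/57$, there are compact sets of dimension $s$ on which $f$ has a Lebesgue-null image.

As in \cite{Poh26,Liu26}, the saving comes from the fact that $f$ is essentially a square modulo many small prime ideals of a number field of large degree. The use of such fields in discrete geometry originates in \cite{OAI26}. We work in a Euclidean ball of a fractional ideal, and we count with a fundamental domain that is extremely thin in one real embedding. This shows that every short interval of that embedding receives its share of points, which gives \eqref{eq:spread}. The fields come from pro-$2$ towers whose defining relations are all squares. One further relation makes an arbitrary large prime split completely, without raising the bound on the discriminant. Seven such towers suffice to reach every $n$.

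Several ingredients are adapted from earlier work. Cutting a tower by powers of Frobenius elements is due to Hajir--Maire--Ramakrishna \cite{HMR21}, and Sawin \cite{Saw26} used towers with many primes of bounded residue degree to obtain an explicit exponent for unit distances. Reduction modulo a split prime was used for the sum-product problem by Bloom--Sawin--Schildkraut--Zhelezov \cite{BSSZ26}. Covering radii of ideal lattices were bounded in terms of the discriminant by Bayer-Fluckiger \cite{BF06}. The passage to compact sets is modelled on the lattice examples of Falconer \cite{Fal85}.

\begin{rem}
We do not determine the optimal exponents. For the polynomial $f$, the best exponent for finite real sets lies between $3/2$ \cite{SZ24} and $57/29$. The dimension above which $f(E,E)$ must have positive measure lies between $29/57$ and $5/6$ \cite{Pha26}.
\end{rem}

\section{Balls in fractional ideals}\label{sec:balls}

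This section contains the lattice point counts. Let $L$ be a totally real number field of degree $d$, with ring of integers $\mathcal O$, discriminant $\Delta$, and embeddings $\sigma_1,\ldots,\sigma_d$. We regard $L$ as a subset of $\mathbb R^d$ through these embeddings, and write $\lVert\cdot\rVert$ for the Euclidean norm. For a nonzero ideal $\mathfrak a\subset\mathcal O$ of norm $\Nm\mathfrak a$, the lattice $\Lambda=\mathfrak a^{-1}$ has covolume $\sqrt\Delta/\Nm\mathfrak a$. Put
\begin{equation}\label{eq:B-and-X}
B=\{a\in\Lambda\mid\lVert a\rVert\leq13\sqrt d\},\qquad X=e^{3.98d}\,\frac{\Nm\mathfrak a}{\sqrt\Delta}.
\end{equation}

We use Banaszczyk's transference theorem \cite[Theorem~2.2]{Ban93}: the covering radius of a lattice in $\mathbb R^d$, multiplied by the length of a shortest nonzero vector of the dual lattice, is at most $d/2$.

\begin{lem}[Ball estimates]\label{lem:ball}
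There is an absolute constant $d_0$ with the following property. Suppose that $d\geq d_0$, that $m\geq1$, and that
\begin{equation}\label{eq:fine}
\Nm\mathfrak a\geq500^d\,m\sqrt d\,\Delta.
\end{equation}
\begin{enumerate}
\item For every interval $J\subset[0,1]$ of length $1/m$, at least $2X/m$ elements $a\in B$ have $\sigma_1(a)\in J$.
\item Every coset of $2\Lambda$ in $L$ contains at most $(350e)^d\,\Nm\mathfrak a/\sqrt\Delta$ elements of $f(B,B)$.
\end{enumerate}
\end{lem}

\begin{proof}
The dual of $\Lambda$ is $\mathfrak a\mathfrak d^{-1}$, where $\mathfrak d$ is the different. Hence the coordinates of a nonzero dual vector have product at least $\Nm\mathfrak a/\Delta$ in absolute value. Stretch the first coordinate of $\Lambda$ by the factor $m\sqrt d$. For the dual of the stretched lattice, the corresponding products are at least $500^d$ by \eqref{eq:fine}. Its nonzero vectors therefore have length at least $500\sqrt d$, by the arithmetic-geometric mean inequality. So the stretched lattice has covering radius at most $\sqrt d/1000$. Undoing the stretch on its Voronoi cell gives a fundamental domain $V$ of $\Lambda$ such that
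\begin{equation}\label{eq:V}
\lVert v\rVert\leq\frac{\sqrt d}{1000}\quad\text{and}\quad\lvert v_1\rvert\leq\frac1{1000m}\qquad\text{for all }v\in V.
\end{equation}

For (1), let $Z$ be the product of the middle half of $J$ with the ball of radius $12.98\sqrt d$ about the origin in $\mathbb R^{d-1}$. By Stirling's formula, that ball has volume $(12.98\sqrt{2\pi e}+o(1))^d$. Since $\log(12.98\sqrt{2\pi e})>3.982$, the volume of $Z$ is at least $2e^{3.98d}/m$ for large $d$. Thus $Z$ meets at least $2X/m$ of the translates $a+V$ with $a\in\Lambda$. By \eqref{eq:V}, each such $a$ has $\sigma_1(a)\in J$ and $\lVert a\rVert\leq1+12.981\sqrt d\leq13\sqrt d$.

For (2), define
\[
g(z)=\begin{cases}z^2,&z\leq1/2,\\ z-1/4,&z\geq1/2.\end{cases}
\]
Let $w,s\in\mathbb R$ and $z=w^2+s$. Then $s\leq z$ and $w^2+s^2=z+(s^2-s)$. Minimizing $s^2-s$ over $s\leq z$ gives $g(z)\leq w^2+s^2$. With $w=x-y$ and $s=x+y$, this reads
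\[
g(f(x,y))\leq2x^2+2y^2\qquad(x,y\in\mathbb R).
\]
For $z\in\mathbb R^d$, put $G(z)=\bigl(\sum_ig(z_i)\bigr)^{1/2}$. It follows that $G\leq26\sqrt d$ on $f(B,B)$. The function $\sqrt g$ is $1$-Lipschitz, so $G(z+v)\leq G(z)+\lVert v\rVert$. Hence, for $z\in f(B,B)$, the set $z+2V$ lies in $\{G\leq R\sqrt d\}$, where $R=26.002$. This region has volume at most
\[
\int_{\mathbb R^d}e^{d-G(z)^2/R^2}\,dz
=\Bigl(e\int_{\mathbb R}e^{-g(z)/R^2}\,dz\Bigr)^d
\leq e^d\Bigl(\frac{R\sqrt\pi}2+\frac12+R^2\Bigr)^d\leq(700e)^d.
\]
As $z$ runs through one coset of $2\Lambda$, the sets $z+2V$ are disjoint and have volume $2^d\sqrt\Delta/\Nm\mathfrak a$. This proves (2).
\end{proof}

\section{Non-speciality of the polynomial}\label{sec:non-special}

Over $\mathbb C$ the next lemma is in \cite{Poh26}. We check that it also covers the prime fields in Theorem~\ref{thm:main}.

\begin{lem}\label{lem:non-special}
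The polynomial $f$ is nonspecial over every field of characteristic different from $2$.
\end{lem}

\begin{proof}
In either special representation, $h,u,v$ would be nonconstant. The top homogeneous part of $h(u(x)v(y))$ is then a monomial, and $(x-y)^2$ is not. If $f=h(u(x)+v(y))$, the term $-2xy$ forces $\deg h\geq2$. So $h$ is quadratic and $u,v$ are linear, which makes $f$ a polynomial in a single linear form. This form must be proportional to both $x-y$ and $x+y$, which is impossible.
\end{proof}

\section{The sign sieve}\label{sec:sieve}

We now combine Lemma~\ref{lem:ball} with a version of the congruence restriction of \cite{Poh26,Liu26} that allows arbitrary prime ideals. Let $T$ be a finite set of nonzero prime ideals of $\mathcal O$. Put
\[
\mathfrak a=2\prod_{\mathfrak p\in T}\mathfrak p,\qquad
\theta(T)=\prod_{\mathfrak p\in T}\frac{\Nm\mathfrak p+1}{2\Nm\mathfrak p},
\]
and let $\Lambda$, $B$ and $X=X(T)$ be as in Section~\ref{sec:balls}.

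\begin{lem}\label{lem:sieve}
The set $f(\Lambda,\Lambda)$ meets at most $\theta(T)\Nm\mathfrak a$ cosets of $2\Lambda$.
\end{lem}

\begin{proof}
With $w=x-y$, we have $f(x,y)=w^2+w+2y$. So it suffices to count the classes of $w^2+w$ modulo $2\Lambda$ for $w\in\Lambda$. Note that $\mathcal O\subset2\Lambda$.

Suppose that $w,w'\in\Lambda$ satisfy $w'\equiv\pm w\pmod{\mathcal O_{\mathfrak p}}$ at every prime $\mathfrak p$, where the sign may depend on $\mathfrak p$. In the product
\[
(w'^2+w')-(w^2+w)=(w'-w)(w'+w+1),
\]
one factor lies in $\mathcal O_{\mathfrak p}$ and the other lies in $\pm2w+\mathcal O_{\mathfrak p}\subset2\Lambda_{\mathfrak p}$. As this holds for every $\mathfrak p$, the product lies in $2\Lambda$.

The number of classes is therefore at most the product over $\mathfrak p$ of the number of orbits of $\{\pm1\}$ on $\Lambda_{\mathfrak p}/\mathcal O_{\mathfrak p}$. The orders of these groups have product $\Nm\mathfrak a$. For $\mathfrak p\in T$, the fixed points of $-1$ form the subgroup $\frac12\mathcal O_{\mathfrak p}/\mathcal O_{\mathfrak p}$, of index $\Nm\mathfrak p$. So the number of orbits at such a prime is the order of the group multiplied by $(1+1/\Nm\mathfrak p)/2$.
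\end{proof}

\begin{prop}\label{prop:construction}
Suppose that $d\geq d_0$ and that $n$ is an integer with
\begin{equation}\label{eq:n-range}
\Delta^5e^{110d}\leq n\leq X\leq e^dn.
\end{equation}
Then there is an $n$-element set $P=\{b_1,\ldots,b_n\}\subset\Lambda$ such that
\begin{enumerate}
\item $\lvert f(P,P)\rvert\leq e^{-1.1d}\,\theta(T)\sqrt\Delta\,X^2$;
\item the numbers $a_i=\sigma_1(b_i)$ lie in $[0,1]$ and satisfy \eqref{eq:spread};
\item for $i\neq j$, the integral ideal $(b_i-b_j)\mathfrak a$ has norm at most $n^{11/10}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m=\lceil n^{9/10}\rceil$. By \eqref{eq:n-range} we have $n^{1/10}\geq e^{11d}\sqrt\Delta$, so
\[
\Nm\mathfrak a=e^{-3.98d}X\sqrt\Delta\geq e^{7d}n^{9/10}\Delta\geq500^dm\sqrt d\,\Delta.
\]
Hence Lemma~\ref{lem:ball} applies. Divide $(0,1]$ into $m$ half-open intervals of equal length. Each contains at most $n/m+1\leq2X/m$ of the points $i/n$. By Lemma~\ref{lem:ball}(1), we can choose distinct $b_i\in B$ such that $\sigma_1(b_i)$ lies in the same interval as $i/n$. This gives the first half of \eqref{eq:spread}.

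Lemmas~\ref{lem:ball}(2) and~\ref{lem:sieve} give
\[
\lvert f(P,P)\rvert\leq(350e)^d\,\theta(T)\frac{(\Nm\mathfrak a)^2}{\sqrt\Delta}
=(350e^{-6.96})^d\,\theta(T)\sqrt\Delta\,X^2.
\]
Since $\log350<5.86$, this proves (1).

Let $b=b_i-b_j\neq0$. Then $\lVert b\rVert\leq26\sqrt d$, and the arithmetic-geometric mean inequality yields
\[
\prod_{k\geq1}\lvert\sigma_k(b)\rvert\leq26^d,\qquad
\prod_{k\geq2}\lvert\sigma_k(b)\rvert\leq\Bigl(\frac{26^2d}{d-1}\Bigr)^{(d-1)/2}\leq26^d.
\]
Also $26^d\Nm\mathfrak a\leq X\sqrt\Delta\leq n^{11/10}$. The first product now gives (3). The second gives $1\leq\Nm(b\mathfrak a)\leq\lvert\sigma_1(b)\rvert n^{11/10}$, which is the other half of \eqref{eq:spread}.
\end{proof}

\section{Towers defined by squares}\label{sec:tower}

In this section we construct the fields. We need a form of the Golod--Shafarevich inequality in which a square costs slightly less than a general quadratic relation. The proof is a variant of the usual one; see \cite[Chapter~7]{Koc02}.

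\begin{lem}\label{lem:GS}
Let $G$ be a pro-$2$ group with a presentation on $\ell$ generators whose relators are $g_1^2,\ldots,g_r^2$ and $k$ further arbitrary elements. If $\ell-k\geq4$ and $r\leq(\ell-k+1)^2/4$, then $G$ is infinite.
\end{lem}

\begin{proof}
Assume that $G$ is finite. Let $I$ be the augmentation ideal of $R=\mathbb F_2[G]$. Put $R_j=R/I^j$ and $h_j=\dim R_j$, so that $h_0=0$. Let $x_1,\ldots,x_\ell$ be the generators. The map
\[
\pi\colon R^\ell\to I,\qquad(u_i)\mapsto\sum_iu_i(x_i-1),
\]
sends $(I^{j-1})^{\oplus\ell}$ onto $I^j$ for every $j\geq1$. Its kernel is generated, as a left $R$-module, by the Fox gradients of the relators. The gradient of $g^2$ is $(1+g)$ times the gradient of $g$. The induced surjection $R_{j-1}^\ell\to I/I^j$ has as its kernel the image of $\ker\pi$. Therefore
\begin{equation}\label{eq:GS-count}
\ell h_{j-1}-(h_j-1)\leq kh_{j-1}+\sum_{i=1}^rc_{i,j-1},
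\qquad\text{where }c_{i,j}=\dim R_j(1+g_i).
\end{equation}
We have $1+g_i\in I$ and $(1+g_i)^2=0$. So right multiplication by $1+g_i$ maps $R_{j-1}$ onto $R_j(1+g_i)$ and kills $R_{j-1}(1+g_i)$. Thus $c_{i,j}+c_{i,j-1}\leq h_{j-1}$.

Fix $0<\tau<1$ and put $H=\sum_jh_j\tau^j<\infty$. The last inequality gives $\sum_jc_{i,j}\tau^j\leq\tau H/(1+\tau)$. Multiplying \eqref{eq:GS-count} by $\tau^j$ and summing over $j\geq1$, we obtain
\[
\Bigl(1-(\ell-k)\tau+\frac{r\tau^2}{1+\tau}\Bigr)H\geq\frac\tau{1-\tau}>0.
\]
For $\tau=2/(\ell-k-1)$, the bound on $r$ makes the expression in parentheses nonpositive. This is a contradiction.
\end{proof}

Let $2=p_1<p_2<\cdots$ be the primes, and put $\vartheta_j=\log(p_1\cdots p_j)$.

\begin{prop}\label{prop:tower}
Let $t\geq\ell\geq5$, and let $\Sigma$ be a set of $k\leq1$ primes greater than $p_\ell$. Suppose that
\begin{equation}\label{eq:tower-condition}
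t+2\ell+3\leq\frac{(\ell-k+1)^2}4.
\end{equation}
Then for every power $d$ of $2$, there is a totally real Galois extension $L/\mathbb Q$ of degree $d$ with the following properties.
\begin{enumerate}
\item[(P1)] The ramification index is at most $4$ at $p_1$, at most $2$ at $p_2,\ldots,p_\ell$, and $1$ elsewhere.
\item[(P2)] The residue degree is at most $2$ at $p_1,\ldots,p_t$.
\item[(P3)] The discriminant satisfies $\frac1d\log\sqrt\Delta\leq\frac14\vartheta_\ell+\frac34\log2$.
\item[(P4)] Every prime in $\Sigma$ splits completely in $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the finite totally real Galois $2$-extensions of $\mathbb Q$ that are unramified outside $p_1,\ldots,p_\ell$ and whose decomposition groups at $p_1,\ldots,p_t$ have exponent at most $2$. These conditions are preserved by composita. Let $\Omega$ be the union of these fields, let $G=\Gal(\Omega/\mathbb Q)$, and let $\rho\colon G_{\mathbb Q}\to G$ be the projection from the absolute Galois group. The maximal multiquadratic subfield of $\Omega$ is $\mathbb Q(\sqrt{p_1},\ldots,\sqrt{p_\ell})$. So there is a surjection from the free pro-$2$ group $F$ of rank $\ell$ onto $G$ that is an isomorphism on Frattini quotients.

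For each prime $p\leq p_t$, fix a decomposition group $G_p\subset G_{\mathbb Q}$. The group $D_p=\rho(G_p)$ is elementary abelian. Its rank is at most $3$ for $p=2$, at most $2$ for $2<p\leq p_\ell$, and at most $1$ otherwise. Lift a basis of $D_p$ to elements $u_i\in F$, and take the relators $u_i^2$ and $(u_iu_j)^2$ for $i<j$. Let $\Gamma$ be the quotient of $F$ by all these relators. There are at most
\[
6+3(\ell-1)+(t-\ell)=t+2\ell+3
\]
of them. The group $\Gamma$ surjects onto $G$, and each inclusion $D_p\to G$ lifts to a homomorphism $s_p\colon D_p\to\Gamma$.

We claim that $\Gamma\to G$ is an isomorphism. If not, its kernel has a closed subgroup of index $2$ that is normal in $\Gamma$. This gives a quotient $\widetilde G$ of $\Gamma$ that is a central extension of $G$ by $\{\pm1\}$. The obstruction to lifting $\rho$ to $\widetilde G$ lies in $H^2(G_{\mathbb Q},\{\pm1\})=\mathrm{Br}(\mathbb Q)[2]$. It vanishes at $p\leq p_t$ because of $s_p$, at the other primes because $\rho$ is unramified there, and at infinity because $\Omega$ is totally real. By the local-global principle for the Brauer group, there is a continuous lift $\widetilde\rho\colon G_{\mathbb Q}\to\widetilde G$.

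At a prime $p>p_\ell$, the lift maps inertia into $\{\pm1\}$. This subgroup injects into some finite quotient of $\widetilde G$, so only finitely many such primes ramify in $\widetilde\rho$. Let $Q$ be their product. The inertia group at an odd prime has a unique character of order $2$. Twisting $\widetilde\rho$ by the character of $\mathbb Q(\sqrt{\pm Q})$ therefore makes it unramified outside $p_1,\ldots,p_\ell$, and we choose the sign so that complex conjugation maps to $1$. For $p\leq p_t$, the restriction of $\widetilde\rho$ to $G_p$ differs from the lift induced by $s_p$ by a character with values in $\{\pm1\}$. So its image has exponent at most $2$. By the definition of $\Omega$, the map $\widetilde\rho$ is now trivial on $\ker\rho$, and so its image does not contain $-1$. But $\widetilde\rho$ is surjective, since $\widetilde G\to G$ is an isomorphism on Frattini quotients. This contradiction proves the claim.

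Let $G'$ be the quotient of $G$ by the closed normal subgroup generated by a Frobenius element at each prime of $\Sigma$. By the claim, \eqref{eq:tower-condition} and Lemma~\ref{lem:GS}, the group $G'$ is infinite. It therefore has a quotient of order $d$. Let $L$ be the corresponding field.

Property (P4) holds by construction. For $p\leq p_t$, the completions of $L$ lie in the maximal multiquadratic extension of $\mathbb Q_p$, which gives (P1) and (P2). An odd ramified prime $p$ contributes $p^{1/2}$ to $\Delta^{1/d}$. The maximal multiquadratic extension of $\mathbb Q_2$ is unramified over $\mathbb Q_2(\zeta_8)$, which has degree $4$ and discriminant $2^8$. So the prime $2$ contributes at most $4$, and (P3) follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof-main}

We apply Proposition~\ref{prop:construction} in the fields of Proposition~\ref{prop:tower}. The logarithmic size and saving per unit of degree will be governed by
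\[
\alpha(\ell,t)=\vartheta_t-\frac34\vartheta_\ell+3.98,\qquad
\gamma(\ell,t)=\frac{\log2}4(2t-\ell)-\frac14\vartheta_\ell+0.41.
\]
The numerical input is the following table, together with the bound $\vartheta_{1229}>9895$. The entries for $\vartheta_\ell$ are accurate to within $0.01$, and those for $\vartheta_{t'}$ to within $1$. The last two columns follow from these.
\[
\begin{array}{c|ccc|cc|cc}
\text{row}&\ell&t'&t&\vartheta_\ell&\vartheta_{t'}&\alpha(\ell,t')<&\gamma(\ell,t')>\\ \hline
0&51&571&571&215.63&4086&3930&135.55\\ \hline
1&58&669&722&254.44&4912&4727&158.6\\
2&60&722&777&265.70&5366&5172&173.8\\
3&63&777&863&282.75&5841&5634&188.0\\
4&66&863&954&300.00&6594&6375&213.0\\
5&69&954&1049&317.47&7401&7168&239.7\\
6&72&1049&1149&335.07&8254&8008&267.7\\
7&75&1149&1229&352.84&9162&8903&297.4
\end{array}
\]
Here $p_{51}=233$, $p_{75}=379$ and $p_{1229}=9973$. Row $0$ satisfies \eqref{eq:tower-condition} with $k=0$, and in this row
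\begin{equation}\label{eq:margin29}
\gamma(\ell,t')-\frac{\alpha(\ell,t')}{29}>0.03.
\end{equation}
Rows $1$ to $7$ satisfy \eqref{eq:tower-condition} with $k=0$ and with $k=1$, and in these rows
\begin{equation}\label{eq:margin30}
\gamma(\ell,t')-\frac{\alpha(\ell,t')}{30}>0.2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\ell,t',t)$ be a row of the table. Let $L$ be a field of large degree $d$ given by Proposition~\ref{prop:tower} for $\ell$ and $t$. By (P3), we may write
\[
\frac1d\log\sqrt\Delta=\frac14\vartheta_\ell+\frac34\log2-\eta,\qquad\eta\geq0.
\]
The right side is less than $89$, so
\begin{equation}\label{eq:disc-small}
\Delta^5e^{110d}\leq e^{1000d}.
\end{equation}

\emph{Choice of prime ideals.} A \emph{block} above $p$ is either one prime ideal of norm $p^2$ or a pair of distinct prime ideals of norm $p$. In both cases its norms have product $p^2$. Its contribution to $\theta$ is at most $(p^2+1)/(2p^2)$, because $(p+1)^2\leq2(p^2+1)$. By (P1) and (P2), we can choose pairwise disjoint blocks as follows: $d/8$ above $2$, then $d/4$ above each of $p_2,\ldots,p_\ell$, and $d/2$ above each of $p_{\ell+1},\ldots,p_t$. For a union $T$ of chosen blocks, put
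\[
v(T)=\log X(T),\qquad
u(T)=1.1d-\log\sqrt\Delta+\sum_{\text{blocks in }T}\log\frac{2p^2}{p^2+1},
\]
where $p$ is the prime below the block. The bound in Proposition~\ref{prop:construction}(1) then gives
\begin{equation}\label{eq:uv}
\lvert f(P,P)\rvert\leq e^{-u(T)}X(T)^2.
\end{equation}

For $\ell\leq j\leq t$, let $T_j$ be the union of the chosen blocks above $p_1,\ldots,p_j$. Then
\[
\frac1d\sum_{\mathfrak p\in T_j}\log\Nm\mathfrak p=\frac14\log2+\frac12(\vartheta_\ell-\log2)+(\vartheta_j-\vartheta_\ell).
\]
To estimate $u(T_j)$, use $\prod_{p>2}(1+p^{-2})=12/\pi^2$ to obtain
\[
\frac14\sum_{2<p\leq p_\ell}\log(1+p^{-2})+\frac12\sum_{p>p_\ell}\log(1+p^{-2})
\leq\frac14\log\frac{12}{\pi^2}+\frac1{8p_\ell}<0.05.
\]
Thus the sum over blocks in $u(T_j)$ is at least
\[
\Bigl(\frac18\log\frac85+\frac{\log2}4(\ell-1)+\frac{\log2}2(j-\ell)-0.05\Bigr)d.
\]
Since $1.1+\frac18\log\frac85-\log2-0.05>0.41$, we conclude that
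\begin{equation}\label{eq:Tj}
v(T_j)=(\alpha(\ell,j)+\eta)d,\qquad u(T_j)\geq(\gamma(\ell,j)+\eta)d.
\end{equation}

\emph{Infinitely many $n$.} Use row $0$ with $\Sigma=\emptyset$. Take $T=T_{571}$ and $n=\lfloor X(T)\rfloor$. Then $n\geq e^{3900d}$, so \eqref{eq:n-range} holds by \eqref{eq:disc-small}. Let $P$ be given by Proposition~\ref{prop:construction}. By \eqref{eq:margin29}, \eqref{eq:uv} and \eqref{eq:Tj},
\[
\lvert f(P,P)\rvert\leq e^{-0.03d}X(T)^{2-1/29}\leq n^{2-1/29}
\]
for large $d$. The set $A=\sigma_1(P)$ satisfies \eqref{eq:spread}, and $f(A,A)=\sigma_1(f(P,P))$. Letting $d\to\infty$ proves the last assertion of the theorem.

\emph{Every large $n$.} Given $n$, let $d$ be the power of $2$ for which $4750\leq(\log n)/d<9500$. Consider the intervals $[\alpha(\ell,t'),\alpha(\ell,t)]$ of rows $1$ to $7$. Consecutive intervals overlap, because $\alpha$ decreases in $\ell$ and each $t'$ equals the preceding $t$. The first starts below $4750$, and the last ends above $9500$. So we can choose one of these rows with
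\begin{equation}\label{eq:row-choice}
\alpha(\ell,t')d\leq\log n\leq\alpha(\ell,t)d.
\end{equation}
Take $L$ of degree $d$ for this row, with $\Sigma=\emptyset$ for part (1) and $\Sigma=\{p\}$ for part (2). None of the estimates below depends on $\Sigma$.

We have $X(T_\ell)<e^{1000d}<n\leq X(T_t)$. Starting from $T_\ell$, add the remaining blocks one at a time, in increasing order of the prime below. Let $T$ be the first set in this chain with $X(T)\geq n$. Each block has norm less than $10^8$, so
\[
n\leq X(T)\leq10^8n,
\]
and \eqref{eq:n-range} holds for large $n$.

Adding a block above a prime $q$ increases $v$ by $2\log q$ and increases $u$ by $\log(2q^2/(q^2+1))$. For $233<q<10^4$, the ratio of the second increment to the first lies between $1/30$ and $1/2$. Hence
\[
u(T)-\frac{v(T)}{30}\geq u(T_{t'})-\frac{v(T_{t'})}{30}-\frac12\max\{0,\,v(T_{t'})-v(T)\}.
\]
By \eqref{eq:Tj} and \eqref{eq:row-choice}, we have $v(T_{t'})-v(T)\leq\eta d$. So \eqref{eq:margin30} gives
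\[
u(T)-\frac{v(T)}{30}\geq\Bigl(0.2+\eta-\frac\eta{30}-\frac\eta2\Bigr)d\geq0.2d.
\]
Let $P$ be given by Proposition~\ref{prop:construction}. By \eqref{eq:uv},
\[
\lvert f(P,P)\rvert\leq10^{16}e^{-0.2d}\,n^{2-1/30}\leq n^{2-1/30}
\]
once $n$ exceeds an absolute constant. The set $A=\sigma_1(P)$ proves (1).

\emph{Prime fields.} If $p\leq n^{2-1/30}$, then every $n$-element subset of $\mathbb F_p$ satisfies \eqref{eq:main-bound}. Otherwise $p>n^{11/10}$. By (P4), there is a prime $\mathfrak P$ of $L$ with residue field $\mathbb F_p$. It does not divide $\mathfrak a$, since $p>10^4$. So $P$ lies in the local ring at $\mathfrak P$, and we let $A\subset\mathbb F_p$ be its reduction. If $b_i$ and $b_j$ had the same reduction for some $i\neq j$, then $\mathfrak P$ would divide $(b_i-b_j)\mathfrak a$, contrary to Proposition~\ref{prop:construction}(3). Hence $\lvert A\rvert=n$. Finally, $f(A,A)$ is the reduction of $f(P,P)$, which proves (2).
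\end{proof}

\begin{rem}
For a fixed prime $p>379$, the fields obtained with $\Sigma=\{p\}$ embed in $\mathbb Q_p$. So for every $n\geq n_0$, the field $\mathbb Q_p$ also contains an $n$-element set satisfying \eqref{eq:main-bound}.
\end{rem}

\section{Compact sets}\label{sec:compact}

It remains to nest the real sets of Theorem~\ref{thm:main} at rapidly decreasing scales.

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
For $s>3/4$ the required upper bound exceeds $1$, and any compact set of dimension $s$ will do. Assume that $s\leq3/4$.

We choose integers $n_1<n_2<\cdots$ inductively, together with $n_j$-element sets $A_j\subset[0,1]$ satisfying \eqref{eq:spread} and $\lvert f(A_j,A_j)\rvert\leq n_j^{2-1/29}$. Put $\delta_0=1$ and $\delta_j=n_j^{-1/s}$. Since $\delta_j<n_j^{-11/10}$, the intervals $[a,a+\delta_j]$ with $a\in A_j$ are disjoint.

Let $[0,1]$ be the only interval of level $0$. By \eqref{eq:spread}, each interval of level $j-1$ contains at least $n_j\delta_{j-1}-4n_j^{1/10}-1$ of the intervals $[a,a+\delta_j]$. If $n_j$ is large, we can keep exactly $m_j=\lceil n_j\delta_{j-1}/2\rceil$ of them inside each interval of level $j-1$. These are the intervals of level $j$. Put $\mu_0=1$ and $\mu_j=\mu_{j-1}/m_j$. By taking $n_j$ large, we also ensure that
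\begin{equation}\label{eq:mass}
\mu_j\leq\frac{2\mu_{j-1}}{n_j\delta_{j-1}}\leq\frac{\log n_j}{n_j}=\delta_j^s\log n_j.
\end{equation}
Let $E$ be the set of points that lie in an interval of every level. It is compact, and it carries a probability measure $\mu$ giving mass $\mu_j$ to each interval of level $j$.

For every $j$, the set $E$ is covered by $n_j=\delta_j^{-s}$ intervals of length $\delta_j$. Both partial derivatives of $f$ are bounded by $3$ on $[0,1]^2$, so $f(E,E)$ lies within $6\delta_j$ of $f(A_j,A_j)$. Therefore
\[
\dimH E\leq s,\qquad\dimH f(E,E)\leq\Bigl(2-\frac1{29}\Bigr)s.
\]

For the lower bound on $\dimH E$, let $J$ be an interval of length $r$, where $\delta_j\leq r<\delta_{j-1}$ and $j\geq2$. Write $n=n_j$. The intervals of level $j$ that meet $J$ have their left endpoints in an interval of length $2r$. By \eqref{eq:spread}, their number is at most
\[
\min\{2rn+2n^{1/10}+1,\ 2rn^{11/10}+1\}.
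\]
We apply \eqref{eq:mass} in three ranges. If $r\geq n^{-9/10}$, then
\[
\mu(J)\leq5rn\mu_j\leq\frac{10r\mu_{j-1}}{\delta_{j-1}}\leq10r\,\delta_{j-1}^{s-1}\log n_{j-1}\leq10r^s\log(1/r).
\]
If $n^{-11/10}\leq r<n^{-9/10}$, then
\[
\mu(J)\leq5n^{-9/10}\log n\leq5r^{9/11}\log n\leq10r^s\log(1/r).
\]
If $r<n^{-11/10}$, then
\[
\mu(J)\leq3\delta_j^s\log n\leq3r^s\log(1/r).
\]
The mass distribution principle now gives $\dimH E\geq s$.
\end{proof}

\begin{rem}
For $y\geq0$, the squared distance between $(x+\frac12,0)$ and $(y,\sqrt{2y})$ equals $f(x,y)+\frac14$. So for every $0<s<29/57$, there are compact subsets of a parabola and of its axis, each of dimension $s$, such that the distances between them form a null set. For $s>1/2$, the two dimensions have sum greater than $1$.
\end{rem}

\begin{thebibliography}{BSSZ26}

\bibitem[Ban93]{Ban93}
W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

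\bibitem[BF06]{BF06}
E.~Bayer-Fluckiger, \emph{Upper bounds for Euclidean minima of algebraic number fields}, J. Number Theory \textbf{121} (2006), 305--323.

\bibitem[BSSZ26]{BSSZ26}
T.~F.~Bloom, W.~Sawin, C.~Schildkraut, and D.~Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem[BT12]{BT12}
B.~Bukh and J.~Tsimerman, \emph{Sum-product estimates for rational functions}, Proc. Lond. Math. Soc. (3) \textbf{104} (2012), 1--26.

\bibitem[deZ18]{deZ18}
F.~de~Zeeuw, \emph{A survey of Elekes--R\'onyai-type problems}, in New Trends in Intuitive Geometry, Springer, 2018, 95--124.

\bibitem[ER00]{ER00}
G.~Elekes and L.~R\'onyai, \emph{A combinatorial problem on polynomials and rational functions}, J. Combin. Theory Ser. A \textbf{89} (2000), 1--20.

\bibitem[Fal85]{Fal85}
K.~J.~Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985), 206--212.

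\bibitem[HMR21]{HMR21}
F.~Hajir, C.~Maire, and R.~Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'e. \textbf{45} (2021), 321--345.

\bibitem[Koc02]{Koc02}
H.~Koch, \emph{Galois Theory of $p$-Extensions}, Springer, 2002.

\bibitem[Liu26]{Liu26}
J.~Liu, \emph{A counterexample to the near-quadratic Elekes--R\'onyai expander conjecture over $\mathbb R$}, arXiv preprint, June 2026.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Planar point sets with many unit distances}, preprint, 2026; see also arXiv:2605.20695.

\bibitem[Pha26]{Pha26}
M.-Q.~Pham, \emph{On Hausdorff dimensions of $k$-point configuration sets and Elekes--R\'onyai type theorems}, arXiv:2603.03567.

\bibitem[Poh26]{Poh26}
C.~Pohoata, \emph{Split primes and the Elekes--R\'onyai problem}, arXiv:2606.13619.

\bibitem[RSS16]{RSS16}
O.~E.~Raz, M.~Sharir, and J.~Solymosi, \emph{Polynomials vanishing on grids: the Elekes--R\'onyai problem revisited}, Amer. J. Math. \textbf{138} (2016), 1029--1065.

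\bibitem[RZ24]{RZ24}
O.~E.~Raz and J.~Zahl, \emph{On the dimension of exceptional parameters for nonlinear projections, and the discretized Elekes--R\'onyai theorem}, Geom. Funct. Anal. \textbf{34} (2024), 209--262.

\bibitem[Saw26]{Saw26}
W.~Sawin, \emph{An explicit lower bound for the unit distance problem}, arXiv:2605.20579.

\bibitem[SZ24]{SZ24}
J.~Solymosi and J.~Zahl, \emph{Improved Elekes--Szab\'o type estimates using proximity}, J. Combin. Theory Ser. A \textbf{201} (2024), 105813.

\bibitem[Tao15]{Tao15}
T.~Tao, \emph{Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets}, Contrib. Discrete Math. \textbf{10} (2015), 22--98.

\end{thebibliography}

\end{document}
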